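# ENERGY OF LIGHT CONES WITH CAUSTICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the Bondi energy $E$ of a light cone without assuming that the cone is regular. Under the dominant energy condition $E$ is bounded below by the known positive expression for regular cones, taken over the rays which reach null infinity first, plus a nonnegative contribution of the creases. Hence the mean affine distance from the vertex to a large Bondi sphere of radius $R$ lies asymptotically between $R-2E$ and $R$. The constant 2 is optimal.

## 1 Introduction

This paper continues the work of Korbicz and Tafel [1], who related the Hamiltonian of the Bondi–Sachs metrics to the Bondi mass and argued that it is positive on a regular null cone. Chruściel and Paetz [2] proved a manifestly positive formula for the mass of such a cone, and Tafel [3] obtained a similar one by removing a too restrictive assumption from [1]. These results require smoothness from the vertex up to null infinity, which fails for every point of the Schwarzschild exterior. Even the case of conjugate points situated only at null infinity was left open in [2]. Smoothness of the null surface is also assumed in the Penrose type estimates [4–7]. Arguments based on spacelike surfaces give positivity [8–10], or a bound by the area of a black hole [11], but no bound in terms of the geometry of a cone. Here we show that the formula of [2] survives caustics as an inequality, and that creases add to it.

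Let the orientable spacetime $(M,\tilde g)$, of signature $+---$, be the part $\Omega>0$ of a globally hyperbolic spacetime $(V,g)$ with $g=\Omega^2\tilde g$. The surface $\Omega=0$ is the future null infinity $\mathcal I$ [12]. Causal curves which cross $\mathcal I$ do not return, so $M$ is also globally hyperbolic. Near $\mathcal I$ we use the coordinates $u$, $R=\Omega^{-1}$ and $x\in S^2$ of [1], in which

$$\tilde g=du(\tilde g_{00}du+2dR+2\tilde\omega_Adx^A)+\big(-R^2s_{AB}+Rn_{AB}+O(1)\big)dx^Adx^B. \tag{1}$$

Here $\tilde g_{00}=1+O(R^{-1})$, $\tilde\omega_A=O(1)$ and $s^{AB}n_{AB}=0$. The unit round metric $s$ has area element $d\omega$ and Laplacian $\Delta$. We assume that the energy-momentum tensor $T$ satisfies the dominant energy condition and that $\Omega^{-2}T$ is smooth up to $\mathcal I$. The Bondi energy of a section $u=f(x)$ is

$$E[f]=\frac1{4\pi}\oint\hat M(f(x),x)\,d\omega, \tag{2}$$

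where $\hat M$ is a smooth function on $\mathcal I$, the mass aspect corrected by a double divergence of $n_{AB}$ [1]. Formula (2) extends $E$ continuously to all continuous sections.

We also need a global assumption of the kind used in positive energy theorems. Let $\Sigma_*\subset M\cup\mathcal I$ be a compact, connected, acausal spacelike hypersurface with $H_1(\Sigma_*;\mathbb R)=0$, for instance a ball with holes. Its boundary consists of a section of $\mathcal I$ and a possibly empty surface $H\subset M$. The surface $H$ is weakly future outer trapped and $J^+(H)\cap\mathcal I=\emptyset$.

Let $p\in M\cap I^+(\Sigma_*)$ be any point such that $J^+(p)$ meets all generators of $\mathcal I$. Denote by $u_p(x)$ the first value of $u$ at which it meets the generator $x$, and put $E=E[u_p]$. We will see that $u_p$ is smooth on an open set $G\subset S^2$ of full measure, and that as a distribution

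$$\Delta u_p=(\Delta u_p)|_G\,d\omega-\nu, \tag{3}$$

where $\nu\ge0$ is a measure on $S^2\setminus G$. Along a smooth crease of the cut its line density is the jump of $\nabla u_p$.

For $x\in G$ exactly one ray joins $p$ to $(u_p(x),x)$. Let $r$ be its affine parameter with $r=0$ at $p$ and $dR/dr\to1$. The surfaces $r=$ const have area element $dA=r_A^2d\omega$ and null normals $l=\partial_r$ and $n$, with $\tilde g(l,n)=1$. We use the Newman–Penrose coefficients [12] and write $\varpi$ for the one usually called $\pi$. Define

$$c(x)=\lim_{r\to\infty}(r_A-r),\qquad h(x)=\lim_{r\to\infty}(R-r). \tag{4}$$

The Raychaudhuri equation gives

$$c=\int_0^\infty r\,r_A\big(|\sigma|^2+4\pi T(l,l)\big)dr\ge0. \tag{5}$$

Our result is that *for every such point $p$, whatever the singularities of its cone,*

$$E\ge\frac1{8\pi}\int_Gc\,d\omega+\frac{\nu(S^2)}{16\pi}+\int_Gd\omega\int_0^\infty\Big(\frac{|\varpi|^2}{4\pi}+T(l,n)\Big)r_A^2\,dr. \tag{6}$$

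All terms on the right are nonnegative. For a regular cone $G=S^2$, $\nu=0$, and the right hand side is the mass formula of [2]. We derive (6) in Sections 2–5.

## 2 Cuts and null surfaces

In this section we describe the cut $u=u_p$ and approximate it by smooth sections.

The set $J^+(p)$ is closed and does not meet $\Sigma_*$. Hence $u_p$ is well defined and lower semicontinuous, and each point $q$ of the cut is joined to $p$ by an achronal null geodesic. We call it a fastest ray. It is transversal to $\mathcal I$, since null geodesics tangent to $\mathcal I$ are its generators.

The cone of a point lying on this ray shortly before $q$ meets $\mathcal I$, near $q$, along a smooth graph $v\ge u_p$ passing through $q$. Thus $u_p$ is continuous and the fastest rays form a compact family. The functions $v$ can therefore be chosen with uniform domains and $C^2$ bounds. It follows that $u_p$ is Lipschitz and semiconcave, that is, $\nabla^2u_p\le\kappa s$ for a constant $\kappa$.

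Let $\Theta$ assign to a null direction at $p$ the generator of $\mathcal I$ reached by the corresponding ray. This map is smooth on an open set. By Sard's theorem its values at critical fastest rays form a compact set of measure zero. Near any other point, $u_p$ is the minimum of finitely many smooth branches. Their gradients are different, because the gradient determines the ray. So two branches agree only along smooth curves.

Let $G$ be the set of $x$ whose fastest ray is unique and noncritical. We have shown that $G$ is open, has full measure, and that $u_p$ is smooth on it. Semiconcavity now gives (3) with $\nu\ge0$.

Consider a null surface which meets $\mathcal I$ along a smooth graph $u=f(x)$, and label its generators by their end points $x$. By (1), $dR/dr=1+O(R^{-2})$ and the Bondi angles along a generator are $x-\nabla f/R+O(R^{-2})$. Since $n_{AB}$ is traceless,

$$r_A=R-\tfrac12\Delta f+O(R^{-1}). \tag{7}$$

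Thus $c=h-\frac12\Delta u_p$ on $G$. The measure (3) has total mass zero, so

$$\int_Gh\,d\omega=\int_Gc\,d\omega+\tfrac12\nu(S^2). \tag{8}$$

Let $G_j$ be open sets which exhaust $G$ and have compact closures in $G$. There are smooth functions $u_j$, converging uniformly to $u_p$ and uniformly Lipschitz, such that

$$u_j\le u_p,\qquad u_j=u_p\ \text{ on }G_j,\qquad\nabla^2u_j\le(\kappa+1)s. \tag{9}$$

Indeed, mollify $u_p$ by averaging over small rotations and subtract a small constant, so as to obtain $\bar u\le u_p$. Then put $u_j=\chi u_p+(1-\chi)\bar u$, where $\chi\in C_c^\infty(G)$ is a cutoff equal to 1 on $G_j$. For fine enough mollification $\bar u$ is $C^2$ close to $u_p$ on the support of $\chi$, and (9) follows.

Let $\mathcal C_j$ be the section $u=u_j$, and consider its past directed normal null geodesics entering $M$. By (9), $\mathcal C_j$ can be touched from the future, at any given point, by a smooth section from a fixed compact family. The normal geodesics of a smooth acausal section avoid its chronological past for some time, uniformly in a compact family. Hence there is $R_0$, independent of $j$, such that the normal geodesics of $\mathcal C_j$ avoid $I^-(\mathcal C_j)$ as long as $R>R_0/2$.

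Over $G_j$ these geodesics are the fastest rays. They avoid $I^-(\mathcal C_j)$ all the way back to $p$, because $u_j\le u_p$. Let $N_j$ consist of these rays over $G_j$, without $p$, and of the segments $R>R_0/2$ elsewhere. It lies in an achronal boundary and contains no end points of its generators. Therefore it is a smooth null surface and its sections are acausal. The Raychaudhuri equation, integrated from infinity, shows that $\rho<0$ on $N_j$.

We denote the section $R=R_0$ of $N_j$ by $S_0$. We fix a temporal function $t$ on $V$ with $t(p)=0$. For large $R_0$ and $j$ we have $S_0\subset I^+(\Sigma_*)$ and $t>0$ on $S_0$.

## 3 Spinors and equations

Let $N$ be a smooth null surface with spherical sections and $\rho<0$. Let $r$ be an affine parameter and $D=l=\partial_r$. We take $m$ tangent to the sections $r=$ const and parallel along $l$ modulo $l$. Then $\rho$ and $\mu$ are real, $\varpi=\alpha+\bar\beta$, and

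$$D\rho=\rho^2+|\sigma|^2+\Phi_{00},\qquad D\,dA=-2\rho\,dA, \tag{10}$$

$$D(\mu\,dA)=\big(\mathrm{Re}\,\eth\varpi+|\varpi|^2+4\pi T(l,n)-\tfrac12\mathcal K\big)dA, \tag{11}$$

where $\mathcal K$ is the Gauss curvature. Equation (11) is the Einstein equation on which the positivity in [1–3] rests.

We propagate a spinor $\psi_A$ as Ludvigsen and Vickers do [9], but we let it take values in a Hermitian line bundle $L$. The bundle and its connection are pulled back from the sphere of generators. Such twisting is familiar from scalar curvature geometry [13].

Put $\varphi=\psi_0$, $X=\eth'\varphi$ and $Y=\eth\varphi$. The corresponding derivatives $X^\circ,Y^\circ$ defined by the Levi-Civita connection of the section satisfy $X=X^\circ-\frac12\varpi\varphi$ and $Y=Y^\circ-\frac12\bar\varpi\varphi$. We describe the curvature of $L$ by a real 2-form $F$, normalized so that the commutator of these derivatives gives

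$$\oint\big(|X^\circ|^2-|Y^\circ|^2\big)dA=\tfrac12\oint|\varphi|^2(\mathcal K\,dA-F). \tag{12}$$

In this normalization a closed form is a curvature if and only if its periods belong to $4\pi\mathbb Z$.

Let

$$a=o^A\nabla_m\psi_A=Y+\sigma\psi_1,\qquad b=o^A\nabla_{\bar m}\psi_A=X+\rho\psi_1.$$

The Nester–Witten integral of a closed surface is

$$W=\frac1{4\pi}\oint\big(\mu|\psi_0|^2+\rho|\psi_1|^2+2\,\mathrm{Re}\,\bar\psi_1X\big)dA. \tag{13}$$

For $\rho<0$ it can be written as

$$W=Q-\frac1{4\pi}\oint\frac{|b|^2}{|\rho|}dA,\qquad Q=\frac1{4\pi}\oint\Big(\mu|\varphi|^2+\frac{|X|^2}{|\rho|}\Big)dA. \tag{14}$$

Now impose $D\varphi=0$ and $b=0$ on $N$, and define

$$e=T(l,\xi)+\frac{|a|^2}{4\pi}\ge0,\qquad\xi^{AA'}=\psi^A\bar\psi^{A'}. \tag{15}$$

Since $o^A\nabla_l\psi_A=0$, adding a multiple of $l$ to $m$ changes neither $a$ nor $b$. Hence $e$ does not depend on the foliation of $N$.

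The commutator of $D$ with $\nabla_{\bar m}$ and the equation for $D\alpha$ give

$$DX=\rho X+\bar\sigma Y-(\rho\varpi+\Phi_{10})\varphi.$$

We also have $\psi_1=-X/\rho$ and

$$4\pi T(l,\xi)=\Phi_{00}|\psi_1|^2-2\,\mathrm{Re}(\Phi_{10}\varphi\bar\psi_1)+4\pi T(l,n)|\varphi|^2.$$

Together with (10) these relations yield

$$D\Big(\frac{|X|^2dA}{|\rho|}\Big)=\Big[4\pi e+|X^\circ|^2-|Y^\circ|^2+\mathrm{Re}\big(\varpi\,\eth|\varphi|^2\big)-\big(|\varpi|^2+4\pi T(l,n)\big)|\varphi|^2\Big]dA. \tag{16}$$

We add (11) multiplied by $|\varphi|^2$, integrate, and use (12). For two sections $S'$ and $S''$, with $S''$ the later one, we obtain

$$Q(S'')-Q(S')=\int e\,dr\,dA-\frac1{8\pi}\oint(r''-r')|\varphi|^2F. \tag{17}$$

The sections are arbitrary. Every term is invariant under rescalings of $l$, so $r$ can be made constant on both of them. If they touch, we compare them with a third one.

If $|\varphi|=1$ then $|X^\circ|=|Y^\circ|$, and (16) becomes the pointwise identity

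$$e\,dA=\Big(\frac{|\varpi|^2}{4\pi}+T(l,n)\Big)dA+\frac1{4\pi}D\Big(\frac{|X|^2dA}{|\rho|}\Big). \tag{18}$$

This is a form of the relation between the spinor argument and (11) found by Bergqvist [5].

Near the vertex of a cone $\mu\,dA$ and $|X|^2dA/|\rho|$ are of order $r$. Hence (17) shows that on a section of a small cone, for any $\varphi$,

$$Q\ge-\frac1{8\pi}\oint r|\varphi|^2F, \tag{19}$$

where $r$ is measured from the vertex.

## 4 Boundary problem

In this section we extend (19) to certain sections of $N_j$, although most of the surface behind them may be singular.

We fix $j$ and a form $F$ with $\oint F=4\pi$, supported in an open set $U$ with $\bar U\subset G_j$. For small $\varepsilon>0$ let $S$ be a section of $N_j$ with the following properties. It does not lie after $S_0$, it coincides with $S_0$ outside $G_j$, it satisfies $t\ge\varepsilon$, and $t=\varepsilon$ over a neighbourhood of $\bar U$. We are going to prove that for every $\varphi$

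$$Q(S)\ge-\frac1{8\pi}\oint_Sr|\varphi|^2F, \tag{20}$$

where $r$ is measured from $p$.

Move $p$ by a proper time $\delta$ to a point $p_\delta$ in its future. The set $B=J^+(p_\delta)\cap\{t=\varepsilon\}$ is a small smooth ball. Let $P$ be the layer in $\{t=\varepsilon\}$ formed by the normal segments, of length $O(\delta)$, which join the part of $S$ over $\bar U$ to $\partial B$.

The compact set $S\cup P\cup B\cup H$ is acausal. Indeed, $S$ is acausal and $t\ge\varepsilon$ on it, so among the first three sets a causal curve could only run from $(P\cup B)\setminus S$ to $S$. But the former set lies in $I^+(p)$, which $S$ does not meet. These three sets lie in $I^+(\Sigma_*)\cap J^-(\mathcal I)$, so they are not causally related to $H$.

We thicken this set to a spacelike hypersurface which coincides with $\{t=\varepsilon\}$ near $P\cup B$. A small compact neighbourhood of the set in this hypersurface is still acausal, by global hyperbolicity. Every compact acausal spacelike submanifold with boundary, connected or not, extends to a spacelike Cauchy surface [14]. We apply this theorem in $M$.

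The sphere $S$ can be deformed into $\Sigma_*\cap\mathcal I$, first along $N_j$ and then along $\mathcal I$, through achronal spheres not causally related to $H$. Project them to the Cauchy surface along a complete timelike field on $V$. This gives an isotopy of embedded spheres disjoint from $H$. Hence $S$ and $H$ bound a compact region diffeomorphic to $\Sigma_*$, and $l$ points out of it at $S$. We remove the interior of $B$ and call the rest $\Sigma$.

Extend $F$ to a closed form on $\Sigma$ by pulling it back along the segments of $P$ and setting it to zero elsewhere. Since $H_1(\Sigma;\mathbb R)=0$, the group $H_2(\Sigma;\mathbb Z)$ is generated by boundary components. The periods of $F$ are $4\pi$ on $S$ and $\partial B$, and zero on $H$. Therefore $L$ extends to $\Sigma$ with curvature $F$.

Consider the Sen–Witten equation on $\Sigma$ with the boundary conditions

$$\psi_0=\varphi\ \text{ on }S,\qquad b=0\ \text{ on }\partial B,\qquad\psi_0=0\ \text{ on }H. \tag{21}$$

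On $\partial B$ and $H$ the vector $l$ points into $\Sigma$. The condition on $H$ is that of [15].

This problem is Fredholm of index zero. To see it, first prescribe $\psi_0$ on the whole boundary. Up to terms of order zero the operator is the twisted Dirac operator of $\Sigma$, and $\psi_0,\psi_1$ are the chiral components on the boundary. Relative to the outward normal, the chirality prescribed on $S$ is opposite to that on the other components. For such a problem Theorem B of Freed [16] gives the index $-\mathrm{ind}\,\eth'$, where $\eth'$ acts on $\psi_0$ over $S$. To pass to (21) we compose the boundary operator on $\partial B$ with $\eth'$ and add the compact term $\rho\psi_1$. The spheres $S$ and $\partial B$ carry the same flux, so the two indices cancel. Solutions are smooth by elliptic regularity.

For a solution of the Sen–Witten equation, $4\pi(W_S-W_{\partial B}-W_H)$ equals the integral over $\Sigma$ of $c_0|\nabla\psi|^2+4\pi T(\tau,\xi)$ [17, 10]. Here $c_0>0$ is a numerical constant, $\nabla$ is the tangential derivative and $\tau$ is the future unit normal. The bundle $L$ adds a term bounded by a multiple of $|F||\psi|^2$, which is supported in $P$.

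By (13), $W_H\ge0$, since $\rho\ge0$ on $H$. By (14), $W_{\partial B}=Q(\partial B)$, and we estimate this by (19) on the cone of $p_\delta$. Thus

$$4\pi Q(S)\ge Z-C\int_P|\psi|^2-\frac12\oint_{\partial B}r|\psi_0|^2F,\qquad Z=\oint_S\frac{|b|^2}{|\rho|}dA+c_0\int_\Sigma|\nabla\psi|^2. \tag{22}$$

In this section constants $C$ do not depend on $\delta$. This is possible because $P$ lies in the fixed surface $t=\varepsilon$.

Let $\|\varphi\|$ be the $C^1$ norm. On $S$ we have $\psi_1=(b-X)/\rho$, so $\oint_S|\psi|^2dA\le C(Z+\|\varphi\|^2)$. Integrating $\nabla\psi$ across $P$ gives

$$\int_P|\psi|^2\le C\delta\,(Z+\|\varphi\|^2).$$

It also shows that the values of $\psi$ on the two faces of $P$, compared by parallel transport, differ in $L^2$ by at most $C(\delta Z)^{1/2}$. The frames and the affine distances on these faces differ by $O(\delta)$. Hence (22) implies

$$4\pi Q(S)\ge Z-\frac12\oint_Sr|\varphi|^2F-C\delta^{1/2}(Z+\|\varphi\|^2). \tag{23}$$

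For $\varphi=0$ and small $\delta$ it follows that $Z=0$. Then $\psi$ is parallel and vanishes on $S$, so $\psi=0$. Since the index is zero, problem (21) is solvable for every $\varphi$. Now (23) holds for every $\varphi$, and the limit $\delta\to0$ gives (20).

## 5 Energy

We normalize $l$ on $N_j$ by $dR/dr\to1$. Let $L$ be the dual of the spin bundle of $(S^2,s)$, so that $F=d\omega$. Let $\varphi$ be the unit section which is parallel at infinity. We keep this $\varphi$ throughout, and we mark quantities defined by this connection with the index 0. From now on constants $C$ do not depend on $j$.

Measure the affine parameter, now called $r'$, from $S_0$, and put $h_j=\lim(R-r')$. The functions $h_j$ are uniformly bounded. Equations (37)–(39) of [2], which involve only the asymptotic region, state that

$$\lim_{r'\to\infty}\Big(\frac1{4\pi}\oint\mu\,dA+\frac{r'}2\Big)=E[u_j]-\frac1{8\pi}\oint\lim_{r'\to\infty}(r_A-r')\,d\omega. \tag{24}$$

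By (7) the last integral equals $\oint h_j\,d\omega$. The connection of the sections tends to that of $s$ at the rate $1/r'$, and $\varpi=O(r'^{-2})$. Hence $X_0=O(r'^{-2})$, and the term with $X_0$ does not contribute to the limit of $Q_0$. Now (17) gives

$$E[u_j]=\frac1{8\pi}\oint h_j\,d\omega+Q_0(S_0)+\int_{R>R_0}e_0\,dr\,dA. \tag{25}$$

We cannot apply (20) to this connection, because its curvature is not supported in $G_j$. So we choose functions $w_j\in C_c^\infty(G_j)$ with $0\le w_j\le2$, $\oint w_j\,d\omega=4\pi$ and $w_j\to1$ in $L^1$. This is possible since $G$ has full measure. Solving a Poisson equation on $S^2$, we find 1-forms $\eta_j$ with $d\eta_j=(w_j-1)d\omega$. Since $w_j\to1$ in $L^4$, the forms $\eta_j$ tend to zero uniformly.

Adding $\eta_j$ to the connection changes its curvature to $F_j=w_j\,d\omega$, and $|X_j-X_0|=\frac12|\eta_j(\bar m)|$. We claim that

$$Q_j(S_0)-Q_0(S_0)\to0. \tag{26}$$

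By the Schwarz inequality it is enough to prove that

$$\oint_{S_0}\frac{|X_0|^2}{|\rho|}dA\le C,\qquad\oint_{S_0}\frac{|dx|^2}{|\rho|}dA\le C, \tag{27}$$

where $dx$ is the differential of the end point map $S_0\to S^2$.

The surface $S_0$ is acausal and lies in the timelike cylinder $R=R_0$. Its tangent planes range over a compact set of spacelike planes, independent of $j$. So it is a graph over the Bondi angles and its area is bounded. The gradient of $R$ is normal to $S_0$, which gives

$$\mu\,l(R)=\rho\,n(R)-\nabla^2R(m,\bar m).$$

This gradient is spacelike and $l(R)$ is close to 1, so $n(R)<0$. As $\rho<0$, we get $\mu\ge-C$. On the other hand $Q_0(S_0)\le C$ by (25). The first bound in (27) follows.

For the second bound, fix a generator and let $\rho_0=|\rho|$ at $S_0$. The generator extends back to $R_0/2$ without focal points, so $\rho_0\le C$ by (10). The same equation gives

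$$\int_0^\infty(\rho^2+|\sigma|^2)\,dr'\le\rho_0.$$

Let $J$ be a connecting vector field of unit length at $S_0$. Modulo $l$ we have $|DJ|\le(|\rho|+|\sigma|)|J|$, hence

$$|J|\le\exp\sqrt{2\rho_0r'}.$$

Moreover $J$ and $DJ$ are bounded at some point with $r'\le1$. The field $J$ is also a Jacobi field of $g$, along a geodesic from a compact family. Therefore $|J|/R$ is uniformly Lipschitz in $1/R$ up to $\mathcal I$, where it equals $|dx(J)|$. Thus $|J|\ge r'|dx(J)|-C$. Taking $r'=1/\rho_0$ we obtain $|dx|\le C\rho_0$. This proves (27) and (26).

Let $\ell(x)$, for $x\in G$, be the affine length of the fastest ray from $p$ to $S_0$. It is bounded, and $h_j=h+\ell$ on $G_j$. We apply (17), with the connection $j$, between the section $S$ of Section 4 and $S_0$. Together with (20) it gives

$$Q_j(S_0)\ge\int_S^{S_0}e_j\,dr\,dA-\frac1{8\pi}\oint\ell\,w_j\,d\omega. \tag{28}$$

Combining (25), (26) and (28) we obtain

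$$E[u_j]\ge\frac1{8\pi}\int_Gh\,d\omega+\int_S^{S_0}e_j\,dr\,dA+\int_{R>R_0}e_0\,dr\,dA-o(1), \tag{29}$$

where $o(1)\to0$ as $j\to\infty$, independently of $\varepsilon$.

It remains to evaluate the last two integrals. Fix a compact set $K\subset G$. For large $j$ we may take $U\supset K$, and over $K$ the surface $N_j$ is the cone of $p$. Since $e\ge0$, we may discard all other generators. Over $K$ we use (18) for the foliation by the affine distance from $p$.

Three boundary terms appear. The one at infinity is nonnegative. The one at $S$ is $O(\varepsilon)$ for fixed $j$. The one at $S_0$ is proportional to $|X_j|^2-|X_0|^2$, which tends to zero uniformly on $K$.

We let $\varepsilon\to0$, then $j\to\infty$, and finally let $K$ exhaust $G$. Since $E[u_j]\to E$ by (2), the result is

$$E\ge\frac1{8\pi}\int_Gh\,d\omega+\int_Gd\omega\int_0^\infty\Big(\frac{|\varpi|^2}{4\pi}+T(l,n)\Big)r_A^2\,dr. \tag{30}$$

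By (8) this is inequality (6).

It follows from (5), (8) and (30) that

$$0\le\frac1{4\pi}\int_G\lim_{R\to\infty}(R-r)\,d\omega\le2E. \tag{31}$$

Thus gravity shortens the mean affine distance to a large Bondi sphere by at most $2E$. The same relations give

$$\nu(S^2)\le16\pi E,\qquad\int_Gd\omega\int_0^\infty r\,r_A|\sigma|^2dr\le8\pi E. \tag{32}$$

The first of these bounds the integral of the jump of $\nabla u_p$ along all creases of the cut. The second extends the a priori shear estimate of [2] to the fastest rays of an arbitrary cone.

The constant in (31) cannot be improved. Consider the ingoing Vaidya metric

$$\big(1-2m(v)/R\big)dv^2-2\,dv\,dR-R^2s,$$

where $m$ is smooth and nondecreasing, vanishes for $v\le0$, and is a positive constant for $v\ge1$. Let $p$ lie on the central line, early enough for its cone to escape, and discard the region where the black hole forms. The cone is regular and spherically symmetric, with $\varpi=0$ and $T(l,n)=0$. The formula of [2] then gives $h=c=2E>0$.

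## 6 Concluding remarks

We removed the regularity assumption from the energy estimate for null cones of [1–3]. Inequality (6) admits conjugate points, self-intersections and rays which fall into black holes, and it needs no genericity of the caustics. It contains a new term, the measure $\nu$ of the creases, and it implies the sharp bound (31). In the proof the flux of a line bundle over the fastest rays replaces the Gauss–Bonnet theorem, which is not available for singular sections.

For regular cones the formula of [2] needs the energy condition only on the cone. Here we use it also in the interior, together with the surface $\Sigma_*$. The condition $H_1(\Sigma_*;\mathbb R)=0$ serves only to extend the line bundle. In the presence of caustics we obtain an inequality and not an exact formula, since the nonnegative contribution of the remaining generators is discarded. We have not shown that the coefficient of $\nu$ in (6) is optimal by itself.
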